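\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\cst}{{\rm const}}

\begin{document}

\title{Collective orbit contributions\\ at bifurcations of infinite co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform approximations for bifurcating periodic orbits are built on assumptions about the leading resonant terms of the action. We remove these assumptions. For any analytic family of area-preserving maps, near a resonance of order $m\ge3$ with non-zero twist, the action is exactly equivalent to a polynomial with a bounded number of harmonics. This holds even if infinitely many orbits coalesce, as in an integrable limit. Finitely many diffraction integrals, matched to the actions and stabilities of the orbits, then give the contribution to the trace of the Floquet operator. We prove an error bound that is uniform in all parameters, and show that its crossover term cannot be improved with such data. The known three-orbit formula for the degenerate period tripling is justified outside a wedge in parameter space. Inside the wedge it fails, and five orbits are needed.
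\end{abstract}

The semiclassical trace $\tr F^n$ of a Floquet operator is a sum over periodic orbits \cite{gutzwiller}. In a mixed phase space, orbits close to a bifurcation have to be joined into a cluster, complex {\em ghosts} included \cite{kus}, and the cluster contributes a diffraction integral. Such integrals are known for the generic bifurcations \cite{generic}, for a period tripling that interferes with a tangent bifurcation \cite{s97}, and for other scenarios of co-dimension two and beyond \cite{s98,further}. They were derived from truncated normal forms and checked numerically. Their mathematical basis is the theory of versal unfoldings \cite{duistermaat}, which requires that only finitely many real and complex orbits coalesce. This condition fails when a central orbit passes through a resonance in an integrable system. The formulae for nearly integrable systems \cite{tomsovic,sieber97,s99} prescribe one or two harmonics of the perturbation in advance. In this Letter we derive a collective contribution, with a proved error bound, that requires no assumption on the resonant terms.

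Our point of departure is the phase $\epsilon I+aI^{3/2}\cos3\varphi+bI^2$ used by Schomerus \cite{s97} for small $\epsilon$ and $a$. It describes a central orbit and two satellites. Gelfreikh \cite{gelfreikh} has shown that the classical unfolding of $a=0$ also involves the second harmonic. Four satellites were treated semiclassically in \cite{s99}, but separately from the central orbit. We keep only the condition $b\neq0$ and admit every resonance of order $m\ge3$. Any number of harmonics may vanish, all of them included.

Let $T_\lambda$ be an area-preserving map, real analytic in $(q,p)$ and in finitely many parameters $\lambda$, with a fixed point at the origin. At $\lambda=0$ its multipliers are primitive $m$-th roots of unity. We fix a multiple $n$ of $m$. (For a central orbit of period $n_0$, replace $T$ by $T^{n_0}$ and multiply the result by $n_0$.) After a linear canonical transformation the map has a generating function $S(q',p)$, with $S_{q'}=p'$ and $S_p=q$. Near the origin the quantum map is taken to have the Van Vleck form
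\[
\langle q'|F|q\rangle=\int\frac{\dd p}{2\pi\hbar}\,s(q',p)\,e^{i[S(q',p)-pq]/\hbar},
\qquad s\sim|S_{q'p}|^{1/2}+\hbar s_1+\dots,
\]
with all $s_j$ analytic in a common neighbourhood. The cluster contribution $C$ is defined by inserting into each factor of $\tr F^n$ a smooth cutoff that equals one near the origin. It is a $2n$-fold integral with the phase
\[
W=\sum_{k\ {\rm mod}\ n}\,[S(q_{k+1},p_k)-p_kq_k]\;.
\]

We reduce this integral in a way that retains the cyclic symmetry, as is done classically in \cite{bridges}. At $\lambda=0$ the kernel of the Hessian $W''$ is the plane of solutions of the linearized map. The shift $k\to k+1$ is an orthogonal symmetry of the integrand. It acts on this plane like the linearized map, hence as a rotation of order $m$. Stationary phase in the orthogonal complement \cite[Thm.~7.7.6]{hormander} gives
\begin{equation}\label{start}
C=e^{iS_0/\hbar-i\pi\nu/2}\int\!\!\int\frac{\dd I\,\dd\varphi}{2\pi\hbar}\,\chi\,A\,e^{i\Phi/\hbar}+O(\hbar^\infty)\;.
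\end{equation}
Here $z=\sqrt I e^{i\varphi}$ is a coordinate in the plane, $\chi$ is a cutoff, $S_0$ is the action of the central orbit and $\nu$ is an integer. The phase $\Phi$ and the coefficients of $A\sim A_0+\hbar A_1+\dots$ are analytic in $(z,\bar z,\lambda)$ and exactly invariant under $z\to e^{2\pi i/m}z$, and $A_0>0$. The real and complex stationary points $z_\gamma$ of $\Phi$ are the fixed points of $T^n$, with actions $S_\gamma=S_0+\Phi(z_\gamma)$. Each satellite appears $m$ times.

The amplitude is tied to the stability matrices $M_\gamma$ of $T^n$. Linearizing the pair of equations $W_{p_k}=W_{q_{k+1}}=0$ gives one step of the linearized map, multiplied by a matrix of determinant $-S_{q'p}$. Therefore $\det W''=\pm(2-\tr M_\gamma)\prod S_{q'p}$ (cf.\ \cite{mackay}). This determinant is also the product of the transverse determinant and $D=\Phi_{z\bar z}^2-\Phi_{zz}\Phi_{\bar z\bar z}$. At non-degenerate stationary points we thus have
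\begin{equation}\label{hill}
A_0(z_\gamma)^2=\frac{D(z_\gamma)}{2-\tr M_\gamma}\;.
\end{equation}
The sign is the same for all of them and is read off at the elliptic central orbit. Eq.~(\ref{hill}) survives changes of the integration variables.

Our only hypothesis is the {\em twist condition}
\begin{equation}\label{twist}
\Phi=b|z|^4+O(|z|^5)\quad\mbox{at }\lambda=0\;,\qquad b\ne0\;.
\end{equation}
We scale $z$ so that $b=\sigma=\pm1$. For $m=3$ this is the point $\epsilon=a=0$ of \cite{s97}. For all $m\neq4$ the symmetry allows no other quartic term, and (\ref{twist}) says that $T_0^n-{\rm id}$ vanishes to exactly third order. Indeed, this expression and $\nabla\Phi$ both arise from $\nabla W$ by elimination of $2n-2$ variables, so they vanish to the same order.

The classical kicked top of \cite{s97} provides an example of infinite co-dimension. For $p_x=p_y=k_x=0$ it rotates each circle of latitude by the angle $p_z+k_z\cos\theta$. If $p_z+k_z=2\pi/3$ and $k_z\ne0$, the north pole satisfies (\ref{twist}), and two entire complex lines through the pole consist of fixed points of $T^3$. We may take all five parameters of the top as $\lambda$.

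The result is the following. Throughout, constants may depend on the family and on $n$, but not on $\lambda$ or $\hbar$.

\medskip
{\em Under condition (\ref{twist}) there is an integer $L$ with the following property. For every sufficiently small $\lambda$, an analytic change of variables that respects the rotation takes $\Phi$ exactly into
\begin{equation}\label{P}
P=\epsilon I+\sigma I^2+\sum_{k=1}^{\ell}I^{km/2}\re\big(a_ke^{ikm\varphi}\big)\;,\qquad \ell=\ell(\lambda)\le L\;,
\end{equation}
where $\eta=a_\ell>0$, or $\ell=\eta=0$. The change of variables and its inverse are uniformly bounded on a disc whose radius is bounded below. There is an $\hbar$-independent prefactor with $2\ell+1$ bounded real coefficients (two if $\ell=0$),
\begin{equation}\label{Psi}
\Psi=c_0+c_1I+\sum_{k=1}^{\ell}I^{km/2}\re\big(d_ke^{ikm\varphi}\big)\;,\qquad d_\ell\ {\rm real},
\end{equation}
such that the collective contribution
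\begin{equation}\label{unif}
C_{\rm uniform}=e^{iS_0/\hbar-i\pi\nu/2}K[\Psi]\;,\qquad
K[g]=\int\!\!\int\frac{\dd I\,\dd\varphi}{2\pi\hbar}\,\chi(I)\,g\,e^{iP/\hbar}\;,
\end{equation}
satisfies, with $I_*=\max(0,-\sigma\epsilon/2)$,
\begin{equation}\label{bound}
|C-C_{\rm uniform}|\le\cst\left[\hbar^{1/2}+\frac{\hbar^{-1/2}I_*^m}{1+\eta I_*^{m/2}/\hbar}\right].
\end{equation}
If $\ell\ge1$ and the orbits are non-degenerate, the cluster consists of the central orbit and $2\ell$ real or ghost satellites. The equations
\begin{equation}\label{match}
P(z_\gamma)=S_\gamma-S_0\;,\qquad \Psi(z_\gamma)=\sqrt{D(z_\gamma)/(2-\tr M_\gamma)}\;,
\end{equation}
with $D$ formed from $P$ and the root of positive real part, then determine $P$ locally uniquely and $\Psi$ uniquely.}
\medskip

The peak height of the cluster is of order $\hbar^{-1/2}$. Relative to it the error is $O(\hbar+|\epsilon|^m)$, however small the resonant terms are. The second term in (\ref{bound}) matters only for a real, weakly broken torus at $I=I_*$. With $\Delta=\eta I_*^{m/2}$ it is at most $I_*^m\min(\hbar^{-1/2},\Delta^{-1/2})$. Since $D=O(\Delta)$ on such a torus, this is also smaller by the factor $I_*^m$ than the amplitude of an individual satellite. If $\eta$ stays away from zero, the whole error is $O(\hbar^{1/2})$.

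We begin the proof with the classical normal form. Treat $x=z$ and $y=\bar z$ as independent, and put $I=xy$, $X=x^m$, $Y=y^m$. Let $\|g\|_R$ be the sum of the moduli of the terms of a power series $g$ at $x=y=R$. The invariant series of finite norm form a Banach algebra ${\cal A}={\cal H}\oplus{\cal J}$. The ideal ${\cal J}$ is spanned by the monomials divisible by $xy^2$ or $x^2y$, and ${\cal H}$ by the remaining ones, $1,I,X^k,Y^k$. For $\psi\in{\cal J}$ define the vector field $Q\psi=(v_1,v_2)$ by
\[
(Q\psi)\cdot\nabla(\sigma I^2)=2\sigma(xy^2v_1+x^2yv_2)=\psi\;.
\]
We divide monomial by monomial, and share a monomial equally between $v_1$ and $v_2$ if both divisions are possible. Then $Q$ is bounded and respects the rotation and complex conjugation. If $\|g\|_2<\infty$ and $\|h_1\|_1,\|h_2\|_1<2$, the composition $g(h_1,h_2)$ depends analytically on $(g,h)$ in the norm $\|\cdot\|_1$. We can therefore use the implicit function theorem in Banach spaces, whose solutions are real for real data by uniqueness. We also use the rescaling
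\begin{equation}\label{scale}
z\to\rho z\;,\qquad\Phi\to\Phi/\rho^4\;,\qquad\hbar\to\hbar/\rho^4\;,
\end{equation}
which preserves $\sigma I^2$ and produces a factor $\rho^{-2}$ in (\ref{start}). Only finitely many values of $\rho$ occur in the proof, so this affects only constants.

By (\ref{twist}), a rescaling and a restriction to small $\lambda$ make $\|\Phi-\sigma I^2\|_2$ as small as we like. We require that the ${\cal J}$-component of $\Phi\circ({\rm id}+Q\psi)$ be equal to $\sigma I^2$. For $\Phi=\sigma I^2$ this equation is solved by $\psi=0$, and its derivative with respect to $\psi$ is the identity. It thus has a small solution, analytic in $\lambda$. In the new variables
\begin{equation}\label{harm}
\Phi=\epsilon I+\sigma I^2+\re f(X;\lambda)\;,\qquad f=\sum_{k\ge1}f_k(\lambda)X^k\;,
\end{equation}
with $f$ analytic in $(X,\lambda)$. (A similar reduction to harmonic terms occurs in Moser's normal form for real surfaces in $\mathbb C^2$ \cite{moser}.) The linear part of the substitution commutes with the rotation and is therefore conformal. So (\ref{twist}) gives $\epsilon(0)=0$, and $f_1(0)=0$ if $m\le4$. The case of infinite co-dimension is $f(X;0)\equiv0$.

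To control the infinitely many $f_k$ we use Bautin's idea from the theory of limit cycles \cite{bautin}. The ring of analytic germs is Noetherian, so the ideal generated by all $f_k(\lambda)$ is generated by $f_1,\dots,f_L$ for some $L$. {\em This is the integer $L$ of our result.} Modulo every power of $X$, the germ $f$ lies in the ideal that $f_1,\dots,f_L$ generate among the germs in $(X,\lambda)$. By Krull's intersection theorem it lies in that ideal itself. Cauchy's inequalities then give
\begin{equation}\label{dom}
|f_k(\lambda)|\le \cst^{\,k}\max_{j\le L}|f_j(\lambda)|\;.
\end{equation}
If $f$ vanishes at the given $\lambda$ we have (\ref{P}) with $\ell=0$. We return to this case below.

Otherwise one harmonic dominates on a suitable circle. Let $\delta$ be small, and put $\delta'=\delta/(2^{mL+1}L)$ and $\mu_k=|f_k|\rho^{mk}$. Consider the radii $\rho=\rho_0\delta'^{\,i}$ with $0\le i\le L^2$. For $j<k\le L$, a non-zero finite ratio $\mu_k/\mu_j$ changes by a factor of at most $\delta'^{\,3}$ in each step. It lies in $[\delta',1/\delta']$ for at most one $i$. There are fewer than $L^2$ pairs, so for one of the radii there is an $\ell\le L$ with $\mu_k\le\delta'\mu_\ell$ for all other $k\le L$. By (\ref{dom}),
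\[
\sum_{k>L}2^{mk}\mu_k\le\cst\,\rho^m\mu_\ell<\delta\mu_\ell/2
\]
if $\rho_0$ is small. After the rescaling (\ref{scale}) and a rotation of $z$ we have
\begin{equation}\label{G}
\Phi=\epsilon I+\sigma I^2+\eta G\;,\qquad \|G-G_0\|_2<\delta\;,\qquad G_0=\tfrac12(X^\ell+Y^\ell)\;,
\end{equation}
with $\eta=|f_\ell|\rho^{m\ell-4}$. We can also ensure $|\epsilon|,\eta<\delta$. For $m\ell>4$, small $\rho_0$ makes $\eta$ small. For $m\ell\le4$, and for $\epsilon$, we restrict $\lambda$ after the radii have been fixed.

The next step removes the harmonics beyond $\ell$, and it must be uniform as $\eta\to0$. A Newton iteration on $\Phi$ itself would divide by $\eta$. We avoid this by the substitution
\begin{equation}\label{sub}
x\to(x+\eta v_1)\,e^{iw}\;,\qquad y\to(y+\eta v_2)\,e^{-iw}\;,\qquad v=Q\psi\;,
\end{equation}
where $w$ belongs to the closed span ${\cal W}$ of $1,X^k,Y^k$. Write the transformed phase as $\epsilon I+\sigma I^2+\eta\Gamma$. Since $w$ drops out of $xy$, the series $\Gamma$ is analytic in $(\psi,w,\eta,\epsilon,G)$, {\em also at} $\eta=0$. For $\eta=\epsilon=0$ and $G=G_0$ it is
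\[
\Gamma=\psi+\tfrac12\big(X^\ell e^{im\ell w}+Y^\ell e^{-im\ell w}\big)=G_0+\psi+w\,\partial_\varphi G_0+O(w^2)\;,
\]
where $\partial_\varphi=i(x\partial_x-y\partial_y)$. Let ${\cal E}$ be the complex span of the functions (\ref{Psi}), of dimension $2\ell+1$. The products $X^kY^\ell$ and $Y^kX^\ell$ lie in ${\cal J}$ for $k\ge1$. Modulo ${\cal J}$, the terms $w\,\partial_\varphi G_0$ therefore supply exactly $X^\ell-Y^\ell$ and the $X^k,Y^k$ with $k>\ell$. Consequently
\begin{equation}\label{iso}
{\cal E}\times{\cal J}\times{\cal W}\to{\cal A}\;,\qquad(e,\psi,w)\mapsto e+\psi+w\,\partial_\varphi G_0
\end{equation}
has a bounded inverse, uniformly for $1/2\le R\le1$. The implicit function theorem yields small $\psi$ and $w$ for which $\Gamma$ lies in ${\cal E}$ and is close to $G_0$. It applies once $\delta$ is below a bound that depends only on $m$ and $L$. Since $\Gamma$ vanishes at the origin, we have reached (\ref{P}).

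We stay in the rescaled variables, absorb the $I$-term of $\Gamma$ into $\epsilon$, and write $P$ in the form (\ref{G}) with a polynomial $G$. The quantities $|\epsilon|$, $\eta$ and $\|G-G_0\|_2$ can still be made as small as needed. The $\eta$ of the proof differs from $a_\ell$ by a factor bounded above and below. The transformed amplitudes $A_j$, which include the Jacobians, have bounded norms for $R=3/4$. For small $\rho_0$ and $\delta$, $A_0$ is close to a positive constant. We take $\chi$ radial, equal to one for $|z|\le1/8$ and zero for $|z|\ge1/4$. For small $\lambda$ the gradient of the phase is bounded below wherever this cutoff differs from the original one, so the replacement costs $O(\hbar^\infty)$.

The cluster consists of the stationary points of $P$ in the bidisc $|x|,|y|<1/2$. There are none on its boundary. If, say, $|x|=1/2\ge|y|$, then $P_y=0$ gives $\epsilon+2\sigma xy=O(\eta)$. Hence $y$ is small, and $\partial_\varphi P=\eta\,\partial_\varphi G\ne0$. We can thus count the stationary points with multiplicity after deforming to $\epsilon=0$, $G=G_0$ at fixed $\eta$. With $\kappa=m\ell$ the equations become
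\[
x\big(4\sigma y^2+\eta\kappa x^{\kappa-2}\big)=0\;,\qquad y\big(4\sigma x^2+\eta\kappa y^{\kappa-2}\big)=0\;.
\]
The four choices of factors give $1$, $\kappa-2$, $\kappa-2$ and $4$ solutions, the last by Rouch\'e's theorem. The total is $2m\ell+1$. If they are simple, they form the central orbit and $2\ell$ satellites.

We turn to the semiclassical integral, which we treat by division and partial integration in the manner of \cite{cfu,duistermaat}. A small perturbation of (\ref{iso}) is still invertible. So every $g\in{\cal A}$ has a decomposition
\begin{equation}\label{div}
g=e+(Q\psi)\cdot\nabla P+w\,\partial_\varphi G\;,\qquad e\in{\cal E}\;,
\end{equation}
with $e,\psi,w$ bounded by $\cst\,\|g\|_R$, uniformly in $\eta$. We define $\Psi$ as the $e$ that belongs to $g=A_0$.

The last two terms of (\ref{div}) vanish at all stationary points, because $\partial_\varphi G=\partial_\varphi P/\eta$. Together with (\ref{hill}) this gives (\ref{match}). An invariant polynomial can take arbitrary values on the $2\ell+1$ distinct orbits, and by (\ref{div}) so can an element of ${\cal E}$. Evaluation on the orbits is therefore a bijection from ${\cal E}$ to $\mathbb C^{2\ell+1}$, and $\Psi$ is unique. The derivatives of $P(z_\gamma)$ with respect to the $2\ell$ real parameters in (\ref{P}) are the values at $z_\gamma$ of the non-constant basis functions of ${\cal E}$. These vanish at the origin, so their matrix on the satellites is invertible, and $P$ is locally unique. The construction through (\ref{div}) shows that the coefficients remain bounded when orbits collide.

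To estimate the remainder, let $a=a_1$ for $m=3$ and $a=0$ otherwise, and put $r=\hbar^{1/4}+I_*^{1/2}+|a|$. We claim that for $g$ vanishing to order $k\ge0$ at the origin
\begin{equation}\label{est}
|K[g]|\le\cst\,\hbar^{-1/2}r^k\,\|g\|_{1/2}\;.
\end{equation}
The disc $|z|\lesssim\hbar^{1/4}$ obeys this bound because of its area. We cover the rest by a smooth partition into annuli $|z|\sim t$, with dyadic $t\ge\hbar^{1/4}$. On each of them we replace $z$ by $tz$ and divide $P$ by $\Omega=|\epsilon|t^2+|a|t^3+t^4$. Up to terms that are $O(\eta)$ with all derivatives, the phase becomes
\[
\tilde P=\tilde\epsilon I+\tilde\sigma I^2+\re(\tilde ax^3)\;,\qquad|\tilde\epsilon|+|\tilde\sigma|+|\tilde a|=1\;.
\]
Its gradient and Hessian never vanish together on the annulus. Indeed, $\tilde P_{xy}=0$ means $\tilde\epsilon=-4\tilde\sigma I$, and then
\[
x\tilde P_x=-2\tilde\sigma I^2+\tfrac32\tilde ax^3\;,\qquad x^2\tilde P_{xx}=2\tilde\sigma I^2+3\tilde ax^3
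\]
are both zero only if all three coefficients are. By compactness and van der Corput's lemma \cite[Ch.~VIII]{stein}, each annulus contributes at most
\[
\cst\,\hbar^{-1}t^{k+2}(\hbar/\Omega)^{1/2}\le\cst\,\hbar^{-1/2}t^k
\]
for $\|g\|_{1/2}=1$. The gradient of $\tilde P$ is bounded below if one of the three terms of $\Omega$ dominates strongly, which holds for all but a bounded number of annuli. It is also bounded below if $t$ exceeds a large multiple of $r$, since then $\sigma|z|\partial_{|z|}P\ge\Omega/\cst$. On such annuli partial integration gives $O(\hbar^{-1}t^{k+2}(\hbar/t^4)^N)$ for any $N$, and these terms sum to $O(\hbar^{-1/2+k/4})$. The remaining annuli are bounded in number and have $t\le\cst\,r$. This proves (\ref{est}).

Now insert (\ref{div}) with $g=A_0$ into $K$. Partial integration gives
\begin{equation}\label{parts}
K[v\cdot\nabla P]=i\hbar K[{\rm div}\,v]+O(\hbar^\infty)\;,\qquad
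K[w\,\partial_\varphi G]=\frac{i\hbar}{\eta}K[\partial_\varphi w]\;.
\end{equation}
By (\ref{est}), the first expression and $K[A-A_0]$ are $O(\hbar^{1/2})$. In the second we may drop the constant term of $w$, after which $w$ and $\partial_\varphi G$ both vanish to order $m$. Applying (\ref{est}) to either side, we find
\[
|C-C_{\rm uniform}|\le\cst\left[\hbar^{1/2}+\hbar^{-1/2}\min\big(r^{2m},\,\hbar r^m/\eta\big)\right].
\]
If $\hbar^{1/4}$ is the largest term in $r$, the first entry of the minimum gives $O(\hbar)$. If $|a|$ is the largest, the second entry gives $O(\hbar^{1/2})$, because $|a|\le\cst\,\eta$. If $I_*^{1/2}$ is the largest, we obtain (\ref{bound}).

It remains to treat $\ell=0$. The map $(e,\psi)\mapsto e+(Q\psi)\cdot\nabla P$ on ${\cal H}\times{\cal J}$ is close to the identity, so we can always divide with $w=0$ and $e\in{\cal H}$. For $\ell=0$ the harmonics in $e$ integrate to zero. This leaves $\Psi=c_0+c_1I$, with an error $O(\hbar^{1/2})$ by (\ref{est}) and (\ref{parts}), and the proof is complete. In this case $c_0=A_0(0)$, and $\Psi(-\sigma\epsilon/2)$ is the angular mean of $A_0$ on the real or ghost torus. One recovers Fresnel integrals, as known for integrable systems \cite{sieber97}.

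Higher orders follow by repeating the division on the right-hand sides of (\ref{parts}) and on the $A_j$, at slowly decreasing radii $R$. For $\hbar\le\eta$, the same $2\ell+1$ integrals, with coefficients polynomial in $\hbar$ and $\hbar/\eta$, reproduce $C$ up to $O(\hbar^{-1/2}(\hbar/\eta)^N)$ for any $N$. For arbitrary $\eta$ we divide with $w=0$. Every step then gains a factor $\hbar$, and a prefactor in ${\cal H}$ gives an error $O(\hbar^N)$, uniformly in $\lambda$. Its $k$-th harmonic is $O(2^{-mk})$ on the support of $\chi$. Thus $O(\log\hbar^{-1})$ integrals with the phase (\ref{P}) suffice for any power of $\hbar$. These refinements need more information than actions and stabilities.

We now compare with the three-orbit formula of \cite{s97}, that is, with $m=3$ and $\ell=1$. Generically $f_2(0)\neq0$ in (\ref{harm}). Then $L=\ell=2$, $\eta$ is bounded below, and
\begin{equation}\label{five}
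P=\epsilon I+\sigma I^2+I^{3/2}\re(a_1e^{3i\varphi})+a_2I^3\cos6\varphi\;.
\end{equation}
This has the form of the classical model of \cite{gelfreikh}. Eqs.~(\ref{unif}), (\ref{match}) and (\ref{five}) join the four satellites of \cite{s99} to the central orbit. The error is $O(\hbar^{1/2})$ in a full neighbourhood of $\lambda=0$, and $O(\hbar^N)$ with corrected coefficients.

The two additional satellites cannot be neglected. Rotate $z$ so that $c=f_2(0)>0$. Suppose that the family reaches the values $f_1=\tau I_*^{3/2}$ as $I_*\to0$, with real $\tau$ and $0<|\tau|<4c$. The equation $\partial_I\Phi=0$ is solved by $I=I_*+O(I_*^2)$. Along this curve (\ref{harm}) becomes
\[
\Phi=-\sigma I_*^2+I_*^3\,[\tau\cos3\varphi+c\cos6\varphi+o(1)]\;,
\]
where the $o(1)$ also holds for derivatives in $\varphi$. There are four real non-degenerate satellites. The bracket takes the values $c\pm\tau$ at two of them. It takes the value $-c-\tau^2/8c$ at the other two, which have equal Maslov indices and cannot cancel. Together with the central orbit, $C$ contains at least four frequencies as a function of $1/\hbar$. A three-orbit formula with $\hbar$-independent coefficients contains at most three. Its error therefore does not tend to zero with $\hbar$, {\em at parameter values arbitrarily close to the bifurcation}.

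Outside this wedge three orbits suffice. Let $|f_1|$ exceed a large multiple of $|\epsilon|^{3/2}$, and let $\hbar\le|f_1|^{4/3}$. Choose for $\rho$ a small fixed multiple of $|f_1|^{1/3}$. Then (\ref{G}) holds with $\ell=1$, and $\epsilon/\rho^2$ and $\eta=|f_1|/\rho$ are small. The annuli with $t\gtrsim\rho$ are non-stationary and contribute $O(\hbar/\rho^6)$. Applying (\ref{bound}) in the rescaled variables and restoring the factor $\rho^{-2}$, we get
\[
|C-C_{\rm uniform}^{(\ell=1)}|\le\cst\,\hbar^{-1/2}\big(\hbar|f_1|^{-4/3}+|\epsilon|^3|f_1|^{-2}\big)\;.
\]
This is an error bound for the formula of \cite{s97}, with the prefactor written in terms of the first harmonic. It loses its smallness just where $|f_1|\sim|\epsilon|^{3/2}$, at the edge of the wedge.

Finally, the second term in (\ref{bound}) is not an artefact of the method. Consider $H=\epsilon I+\sigma I^2+\eta I^{m/2}\cos m\varphi$, with canonical $I,\varphi$, and define $\tilde H$ by
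\[
\tilde H\Big(I+\frac{I^{m+1}\sin^2m\varphi}{m+1},\,\varphi\Big)=H(I,\varphi)\;.
\]
This substitution is analytic in $z,\bar z$ and has the Jacobian $1+I^m\sin^2m\varphi$. The Jacobian equals one at all real and complex equilibria, where $X=Y$. Cut off both Hamiltonians far from the origin and take their Weyl operators. Let $F$ be $e^{i\hat H/m\hbar}$ followed by the quantum rotation through $2\pi/m$, so that $F^m=e^{i\hat H/\hbar}$, and define $\tilde F$ likewise. The orbits of both clusters are the equilibria. Their actions and stabilities depend only on the critical values and Hessian determinants, and so are {\em identical} for the two maps.

Fix a small $I_*>0$ and set $\eta=\beta\hbar I_*^{-m/2}$ with fixed $\beta>0$. For $\eta=0$ the torus is a curve of equilibria, on which the linearized flow is a shear. The semiclassical Weyl symbol of the propagator \cite{weyl} then has unit amplitude on this curve, and its phase agrees with the Hamiltonian through second order in the distance from the curve. The perturbation, being of order $\hbar$, multiplies it there by $e^{i\beta\cos m\varphi}$. Up to $O(1)$, the two contributions are thus the phase-space integrals of $e^{iH/\hbar}$ and $e^{i\tilde H/\hbar}$, divided by $2\pi\hbar$. They differ by $K[I^m\sin^2m\varphi]$ with $P=H$, and stationary phase in $I$ gives
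\[
|\tilde C-C|=\sqrt{\pi/\hbar}\;I_*^m\,|J_1(\beta)/\beta|+O(1)\;.
\]
Any formula that uses only actions and stabilities errs by at least half of this amount for one of the two maps. The order $\hbar^{-1/2}I_*^m$ in the crossover region $\Delta\sim\hbar$ is therefore optimal.

To summarize, near a resonant orbit with non-zero twist, every analytic family admits a finite collective contribution with a uniform error bound. The number of satellites is limited by the Bautin index $L$ of the family, which is finite even when the co-dimension of the bifurcation is not. The contribution covers isolated orbits, broken tori with several harmonics, their collapse onto the central orbit, and the integrable limit. For the degenerate period tripling it extends the three-orbit formula to a full neighbourhood of the bifurcation and identifies where that formula can be trusted.

The number of repetitions was held fixed, and the Noetherian argument does not supply the value of $L$ for a given family. Resonances at which the twist vanishes together with all resonant terms are not covered.

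\end{document}
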